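\documentclass[onecolumn]{revtex4}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\lred}{\lambda_{\mathrm{red}}}

\begin{document}

\title{A sharp threshold between stationary patterns and arbitrary dynamics\\
in the networked FitzHugh-Nagumo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The range of validity of the adiabatic elimination of the inhibitor in the networked
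FitzHugh-Nagumo model is determined beyond the linear regime. The original and reduced models have
the same stable stationary patterns on every undirected network if and only if the inhibitor rate
satisfies $\gamma\ge\min\{\mu/\alpha,1/\alpha^2\}$. In this range, classical Lyapunov functions force
all solutions to approach equilibria. Our main result is that everywhere below the threshold, and for
any positive diffusion coefficients, the original model is dynamically universal, while the reduced
one remains a gradient system. Every smooth vector field on a torus is reproduced, with arbitrary
accuracy and up to one fast rotation, on an attracting invariant torus of the model on some undirected
and unweighted network.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Reaction and diffusion can turn a uniform medium into a patterned one. The mechanism proposed by
Turing~\cite{turing} requires only an activator and a more mobile inhibitor, and it operates on arrays
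of cells~\cite{othmer} and on complex networks~\cite{nakao} as well as in continuous media. When the
inhibitor is fast, it is common to eliminate it and to work with a single species subject to a nonlocal
interaction, as Ohta and co-workers did for the FitzHugh-Nagumo equations~\cite{ohta}.

Carletti and Nakao~\cite{CN} carried out this elimination on networks. They showed that the reduced
model is a gradient system and that its dispersion relation has the same roots as the original one, so
that the homogeneous state undergoes a Turing instability on the same networks. This is a linear
statement about one equilibrium. It does not say when the reduced model predicts the long-time
behaviour correctly.

Sufficient conditions for this are available from the theory of electrical circuits and of continuous
media. Lyapunov functions for systems of FitzHugh-Nagumo type go back to Brayton and
Moser~\cite{brayton}, Conley and Smoller~\cite{conley}, and Freitas and Rocha~\cite{freitas}. The
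stability of patterns was related to a variational problem by Yanagida~\cite{yanagida}, Chen and
Hu~\cite{chenhu}, and Chen, Jimbo and Morita~\cite{CJM}. At the other extreme, parabolic equations can
reproduce essentially arbitrary dynamics if one may design the nonlinearity or spatially dependent
terms~\cite{polacik,vakulenko}. On networks, chaos has been proved near special parameter values for
two coupled Brusselators~\cite{drubi}. Nijholt {\it et al.}~\cite{nijholt} obtained arbitrary nonlinear
Taylor coefficients on a centre manifold by choosing both the coupling matrix and the nonlinearity,
and deduced chaos for nodes with at least four components.

In this work, the kinetics and the diffusion coefficients are given, and only the undirected,
unweighted network may vary. We show that the conditions provided by the Lyapunov functions are
necessary as well as sufficient, and that there is no intermediate regime. Either all solutions on all
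networks approach equilibria, whose stability is decided by the reduced model, or suitable networks
reproduce every smooth flow with any prescribed accuracy. The first alternative is an adaptation to
networks of Refs.~\cite{brayton,conley,freitas,yanagida,chenhu,CJM}, and we claim no novelty for its
method. The second one, Theorem~\ref{thm:below}, is our main result and is, to our knowledge, new. It
holds without genericity assumptions or exceptional parameter values.

The model and its reduction are recalled in Section~\ref{sec:model}. In Section~\ref{sec:TP} we study
the two sides of the threshold and compare the two models, and in Section~\ref{sec:concl} we conclude.
The longer proofs are collected in the Appendices.

\section{The model}
\label{sec:model}

By a {\em network} we mean a finite, connected, undirected graph without weights, loops or multiple
links. Its Laplace matrix $\bL$, the adjacency matrix minus the diagonal matrix of degrees, is symmetric
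and has eigenvalues $0=\Lambda^1>\Lambda^2\ge\dots\ge\Lambda^N$. The FitzHugh-Nagumo model ({\em FHN})
reads
\begin{equation}
\begin{cases}
\dot u_i=\mu u_i-u_i^3-v_i+D_u\sum_jL_{ij}u_j\\
\dot v_i=\gamma(u_i-\alpha v_i)+D_v\sum_jL_{ij}v_j\, ,
\end{cases}
\label{eq:FHN}
\end{equation}
with $\mu,\alpha,\gamma,D_u,D_v>0$. As in the stability analysis of Ref.~\cite{CN}, the constant term
$\beta$ of the inhibitor kinetics is set to zero. All solutions are bounded in forward time, because
the derivative of $\frac12\sum_i(u_i^2+v_i^2/\gamma)$ is at most
$\sum_i(\mu u_i^2-u_i^4-\alpha v_i^2)$.

Let us write $c=\gamma/D_v$, $b=\alpha\gamma$ and $\bB=b-D_v\bL\ge b$, where identity matrices are
omitted. Setting $\dot v=0$ gives $v=\gamma\bB^{-1}u=c(\alpha c-\bL)^{-1}u$, and hence the reduced model
({\em rFHN}) of Ref.~\cite{CN},
\begin{equation}
\dot u=-\nabla F(u)\, ,\qquad
F(u)=\sum_i\Big(\frac{u_i^4}{4}-\frac{\mu u_i^2}{2}\Big)-\frac{D_u}{2}\,u\cdot\bL u
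+\frac{\gamma}{2}\,u\cdot\bB^{-1}u\, .
\label{eq:rFHN}
\end{equation}
Its dispersion relation at the origin is
\begin{equation}
\lred(\Lambda)=\mu+D_u\Lambda+\frac{c}{\Lambda-\alpha c}\, .
\label{eq:disp}
\end{equation}
The equilibria of the two models are in one-to-one correspondence, and we identify them. They depend on
$\gamma$ and $D_v$ only through $c$. The threshold studied in this paper is
\begin{equation}
\gamma_*=\min\Big\{\frac{\mu}{\alpha},\frac{1}{\alpha^2}\Big\}\, ,
\qquad\text{so that}\qquad
\gamma<\gamma_*\iff b<\mu\ \text{ and }\ b^2<\gamma\, .
\label{eq:threshold}
\end{equation}

\begin{remark}[Weighted networks]
Let $x=(u,v)^T$, $R(x)=(\mu u-u^3-v,\ \gamma u-bv)^T$ and $\bD=\mathrm{diag}(D_u,D_v)$, and let $\bJ$ be
the Jacobian of $R$ at the origin. As an intermediate tool we use the systems
\begin{equation}
\dot x_i=R(x_i)+\frac{1}{m_i}\sum_jw_{ij}\bD(x_j-x_i)\, ,
\label{eq:weighted}
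\end{equation}
with node masses $m_i>0$ and symmetric conductances $w_{ij}=w_{ji}\ge0$. We call them weighted
networks. Masses and conductances are removed at the end of the construction
(Lemma~\ref{lem:simple}).
\end{remark}

\section{Turing patterns and arbitrary dynamics}
\label{sec:TP}

\subsection{The {\em FHN} model above the threshold}
\label{ssec:above}

We start with the range in which the reduction is reliable. The following statement is proved in
Appendix~\ref{app:lyap}.

\begin{theorem}
\label{thm:above}
Let $\gamma\ge\gamma_*$. On every network:
\begin{itemize}
\item[a)] every solution of the FHN model approaches the set of equilibria;
\item[b)] an equilibrium is asymptotically stable for the FHN model if and only if it is so for the
rFHN model, that is, if and only if it is a strict local minimum of $F$.
\end{itemize}
If $\gamma>\gamma_*$, then in addition:
\begin{itemize}
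\item[c)] every solution converges to a single equilibrium;
\item[d)] at every equilibrium the two Jacobians have the same number of eigenvalues with positive real
part, the same number of zero eigenvalues, and no other eigenvalue on the imaginary axis.
\end{itemize}
\end{theorem}

This covers the whole Turing region of Ref.~\cite{CN} and turns the linear criterion found there into a
global one.

\begin{corollary}
\label{cor:turing}
Assume that the origin is linearly stable without diffusion, i.e. $\mu\alpha<1$ and $\mu<\alpha\gamma$.
If $\lred(\Lambda^s)\le0$ for all $s$, all solutions of both models converge to the origin. Otherwise,
in both models, almost every solution converges to a non-homogeneous equilibrium.
\end{corollary}

\begin{proof}
Here $\gamma>\mu/\alpha\ge\gamma_*$, so all {\em FHN} solutions converge. The same holds for the
coercive polynomial gradient system~\eqref{eq:rFHN}~\cite{loja}. In the first case $F$ is strictly
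convex, and the origin is the only equilibrium. In the second case the origin is linearly unstable, so
the solutions converging to it form a null set by the centre-stable manifold theorem. There is no other
homogeneous equilibrium because $\mu\alpha<1$.
\end{proof}

\subsection{The {\em FHN} model below the threshold}
\label{ssec:below}

Let $\T=\mathbb{R}/2\pi\mathbb{Z}$. Given an integer $r\ge1$, an {\em attracting torus} is an invariant
$C^r$ torus that is $r$-normally hyperbolic with only contracting normal directions~\cite{fen71,HPS}. It
attracts an open neighbourhood exponentially fast and survives small changes of the equations.

\begin{theorem}
\label{thm:below}
Let $\gamma<\gamma_*$, and let $D_u,D_v>0$ be arbitrary.
\begin{itemize}
\item[a)] Some network has an equilibrium that is asymptotically stable for the rFHN model and linearly
unstable for the FHN model.
\item[b)] Let $n,r\ge1$, let $\Phi$ be any smooth vector field on $\T^n$, and let $\delta>0$. There exist
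a network and a number $\eta\in(0,\delta)$ such that the FHN model on this network has an attracting
torus, with coordinates $(\psi,\varphi)\in\T^n\times\T$ in which $\dot\varphi>0$ and
\begin{equation}
\frac{d\psi}{d\varphi}=\eta\,\big[\Phi(\psi)+E(\psi,\varphi)\big]\, ,\qquad
\sup_\varphi\|E(\cdot,\varphi)\|_{C^r}<\delta\, .
\label{eq:universal}
\end{equation}
\end{itemize}
\end{theorem}

Any smooth vector field on a closed ball, or on a closed manifold, extends to some $\T^n$, so the choice
of a torus is no restriction. The obstacle to part b) is that links are symmetric and positive, whereas
a general flow requires one-way interactions of either sign. We obtain such interactions by coupling
oscillating subnetworks through light, passive nodes.

\paragraph*{Oscillators and probes.}
An {\em oscillator} is a connected weighted network together with a periodic orbit whose Floquet
multiplier $1$ is simple and whose other multipliers lie inside the unit circle. We parametrise the
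orbit by a phase $\varphi$ with $\dot\varphi=\omega$ and denote the asymptotic phase by $\Theta$. Each
node $\nu$ then has a waveform $x_\nu(\varphi)$ and a phase sensitivity
$Z_\nu(\varphi)=m_\nu^{-1}\nabla_{x_\nu}\Theta$. For functions of $\varphi$, a prime denotes the
derivative, $\langle\cdot\rangle$ the mean, and $\hat f_h$ the $h$-th Fourier coefficient.

Consider finitely many oscillators with the same frequency $\omega$. A {\em probe} is an additional node
of mass $\varepsilon m$, linked to nodes $\nu$ of the oscillators with conductances
$\varepsilon mk_\nu$. The total rate $k=\sum_\nu k_\nu$ is required to exceed $\mu/D_u$. If oscillator
$j$ runs with phase $\varphi+\theta_j$, the probe obeys
\begin{equation}
\omega y'=R(y)-k\bD y+I(\varphi)\, ,\qquad
I=\bD\sum_j\sum_{\nu\in j}k_\nu\,x_\nu(\cdot+\theta_j)\, .
\label{eq:probe}
\end{equation}
The next lemma is the usual phase reduction~\cite{kuramoto} in this setting (see
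Appendix~\ref{app:phase}).

\begin{lemma}
\label{lem:phase}
Equation~\eqref{eq:probe} has a unique $2\pi$-periodic solution $y$. It is a smooth odd function of $I$,
and $y=G_kI+\mathcal{O}(\|I\|^3)$ with $G_k=(\omega\partial_\varphi-\bJ+k\bD)^{-1}$. For every $r$ and
all small $\varepsilon>0$, the oscillators and a finite set of probes have an attracting torus with
coordinates $\theta$ in which
$\dot\theta_j=\omega+\varepsilon X_j(\theta)+\mathcal{O}(\varepsilon^2)$ in the $C^r$ norm, where
\begin{equation}
X_j(\theta)=\sum_{\mathrm{probes}}m\sum_{\nu\in j}k_\nu
\big\langle Z_\nu(\cdot+\theta_j)\cdot\bD\,[\,y-x_\nu(\cdot+\theta_j)\,]\big\rangle\, .
\label{eq:X}
\end{equation}
\end{lemma}

Let us single out one node of an oscillator, called its {\em port}, with waveform $x$ and sensitivity
$Z$. The transmission of weak signals through a probe is described by
\begin{equation}
\zeta_h(k)=\hat Z_h^{*}\,\bD\,(\ii h\omega-\bJ+k\bD)^{-1}\bD\,\hat x_h\, ,\qquad
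\Xi(k)=\langle Z\cdot\bD G_k\bD x'\rangle=\sum_{h\in\mathbb{Z}}\ii h\,\zeta_h(k)\, ,
\label{eq:zeta}
\end{equation}
where $*$ denotes the conjugate transpose. The hypothesis $\gamma<\gamma_*$ enters part b) only through
the following lemma, proved in Appendix~\ref{app:osc}.

\begin{lemma}
\label{lem:osc}
If $\gamma<\gamma_*$, there is an oscillator with a port such that
\begin{itemize}
\item[(P1)] $\Xi(k)\ne0$ for some $k>\mu/D_u$;
\item[(P2)] $\zeta_1(k_1)$ and $\zeta_1(k_2)$ are linearly independent over $\mathbb{R}$ for some
$k_1,k_2>\mu/D_u$.
\end{itemize}
\end{lemma}

\paragraph*{Rings.}
Property (P1) allows us to assemble copies of this oscillator into a ring that carries a stable rotating
wave. The ring offers the same waveform at many phases and with both signs (see
Appendix~\ref{app:ring}).

\begin{lemma}
\label{lem:ring}
For every sufficiently large prime $M$ there are oscillators with $2M$ ports, labelled by a sign and by
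$l\in\mathbb{Z}/M\mathbb{Z}$, whose waveforms and sensitivities are exactly
\begin{equation*}
\pm\tilde x\Big(\varphi+\frac{2\pi l}{M}\Big)\qquad\text{and}\qquad
\pm\frac{1}{2M}\tilde Z\Big(\varphi+\frac{2\pi l}{M}\Big)\, .
\end{equation*}
For fixed $M$, their frequency and the functions $\tilde x,\tilde Z$ can be taken arbitrarily close, in
any $C^r$ norm, to the frequency $\omega$ and the functions $x,Z$ of Lemma~\ref{lem:osc}.
\end{lemma}

\paragraph*{One-way couplings from symmetric links.}
For a complex square matrix $C$, let
\begin{equation}
Y^C_j(\theta)=\re\sum_iC_{ji}\,e^{\ii(\theta_i-\theta_j)}\, .
\label{eq:KS}
\end{equation}
This is a Kuramoto-Sakaguchi system~\cite{sakaguchi} with arbitrary frequencies, directed weights and
phase lags. The central step of the construction is that all these systems arise from symmetric links.

\begin{lemma}
\label{lem:coupling}
Let $\gamma<\gamma_*$ and let $C$ be any complex $n\times n$ matrix. One can join $n$ copies of a ring by
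probes, into a connected weighted network, so that $X_j-Y_j^C$ is arbitrarily $C^r$-close to a constant
independent of $j$.
\end{lemma}

\begin{proof}
For $z\in\mathbb{C}$ and a smooth periodic function $f$, set
\begin{equation*}
s_l(z)=\frac{2}{M}\re\big(z\,e^{-2\pi\ii l/M}\big)\, ,\qquad
f^{z}(\varphi)=\sum_ls_l(z)\,f\Big(\varphi+\frac{2\pi l}{M}\Big)\, .
\end{equation*}
The map $f\mapsto f^z$ multiplies $\hat f_h$ by $z$ if $h\equiv1$ modulo $M$, by $\bar z$ if
$h\equiv-1$, and by $0$ otherwise. Hence $f^z\to z\hat f_1e^{\ii\varphi}+\mathrm{c.c.}$, with all
derivatives, as $M\to\infty$.

Fix $(z_1,\dots,z_n)\in\mathbb{C}^n$, $k>\mu/D_u$ and a small $\sigma>0$. Attach a probe with
$m=M/\sigma^2$ to all ports of all rings, the rate to the port $(\pm,l)$ of ring $j$ being
\begin{equation*}
\frac{k}{2Mn}\pm\frac{\sigma}{2}\,s_l(z_j)>0\, .
\end{equation*}
The total rate is $k$. The uniform parts cancel between opposite ports, so the input is
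$I=\sigma\bD\sum_i\tilde x^{z_i}(\cdot+\theta_i)$. By Eq.~\eqref{eq:X}, the contribution of this probe to
$X_j$ is
\begin{equation*}
-\frac{k}{2n\sigma^2}\langle\tilde Z\cdot\bD\tilde x\rangle
+\frac12\sum_i\big\langle\tilde Z^{z_j}(\cdot+\theta_j)\cdot\bD G_k\bD\,
\tilde x^{z_i}(\cdot+\theta_i)\big\rangle+\mathcal{O}(\sigma^2)\, .
\end{equation*}
The first term is a constant independent of $j$. Choose first $M$ large, then the ring close to its
limit in Lemma~\ref{lem:ring}, and then $\sigma$ small. The remaining terms become arbitrarily
$C^r$-close to $Y^{C'}_j$, with $C'_{ji}=\zeta_1(k)\,\bar z_jz_i$.

The contributions of different probes add up, and finitely many probes can share the same rings. We thus
obtain $\zeta_1(k)A$ for every positive semi-definite Hermitian matrix $A$. Adding a multiple of the
identity to $A$ changes only the common constant, so $A$ may be any Hermitian matrix. Finally, write
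$C=H_1+\ii H_2$ with $H_1,H_2$ Hermitian. By (P2), both $1$ and $\ii$ are real combinations of
$\zeta_1(k_1)$ and $\zeta_1(k_2)$. Therefore $C=\zeta_1(k_1)A_1+\zeta_1(k_2)A_2$ with $A_1,A_2$
Hermitian.
\end{proof}

\paragraph*{End of the construction.}
Systems of the form~\eqref{eq:KS} are known to display chaos~\cite{bick}. To reproduce a prescribed
field $\Phi$, we add fast hidden phases that are slaved to the slow ones, as is done for recurrent
neural networks~\cite{funahashi}. This gives Theorem~\ref{thm:below}\,b) on a weighted network
(Appendix~\ref{app:hidden}). It remains to remove masses and conductances.

\begin{lemma}
\label{lem:simple}
Given a connected weighted network with rational masses and conductances, a ball in its phase space and
an integer $r$, there are networks $\mathcal{G}_K$, $K=1,2,\dots$, with the following property. For large
$K$, the FHN model on $\mathcal{G}_K$ has a locally invariant $C^r$ manifold, parametrised by the ball,
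which attracts at a rate of order $K$. The vector field on it converges in $C^r$ to that of
Eq.~\eqref{eq:weighted} as $K\to\infty$.
\end{lemma}

In Appendix~\ref{app:simple} we prove this lemma and complete the proof of both parts of
Theorem~\ref{thm:below}.

\subsection{Comparison of the two models}
\label{ssec:compare}

Theorems~\ref{thm:above} and~\ref{thm:below} together determine exactly when the reduction can be
trusted on all networks.

\begin{corollary}
For any $\mu,\alpha,\gamma,D_u,D_v>0$ the following are equivalent:
\begin{itemize}
\item[a)] $\gamma\ge\gamma_*$;
\item[b)] on every network, the FHN and rFHN models have the same asymptotically stable equilibria;
\item[c)] on every network, every solution of the FHN model approaches the set of equilibria.
\end{itemize}
\end{corollary}

Below the threshold, the {\em rFHN} model is still a gradient system, while there is no bound on the
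complexity of the {\em FHN} model.

\begin{corollary}
\label{cor:chaos}
Let $\gamma<\gamma_*$ and $n_+\ge1$. On some network the FHN model has a compact attracting set, with an
open basin, on which every orbit has at least $n_+$ positive Lyapunov exponents. This persists, on the
same network, under small changes of all the parameters.
\end{corollary}

\begin{proof}
Take the suspension of a hyperbolic automorphism of $\T^{2n_+}$ with $n_+$ expanding directions. Embed
it in some $\T^n$, and extend it to a field $\Phi$ for which it is a hyperbolic attractor. There are
then a compact neighbourhood $U$, a field of cones around $n_+$-dimensional subspaces, and a time $T$
with the following property. For all $t\in[T,T+1]$, the time-$t$ map sends $U$ into its interior, maps
the cones strictly into themselves, and more than doubles the vectors they contain. These conditions are
$C^1$-open. For small $\delta$, an iterate of the return map of Eq.~\eqref{eq:universal} to $\varphi=0$ is
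$C^1$-close to one of these maps, and so satisfies them too. The intersection of the forward images of
$U$ generates the required attracting set. Persistence follows from that of the torus.
\end{proof}

Once $\mu$, $\alpha$, $c$ and $D_u$ are fixed, the {\em rFHN} model does not depend on $D_v$, and the
threshold reads $D_v\ge\gamma_*/c$. The simulations of Ref.~\cite{CN} use $\alpha=0.5$, $c=2$ and
$D_u=0.2$, for which $\gamma_*/c=\min\{\mu,2\}$. The value $D_v=2$ chosen there is never below the
threshold, which is consistent with the reported agreement of the stationary amplitudes. For $\mu=1.1$
and $D_v=1$, however, the inhibitor still diffuses five times faster than the activator and the roots of
the two dispersion relations still coincide, yet Theorem~\ref{thm:below} applies.

\section{Conclusion}
\label{sec:concl}

We have shown that the single number $\gamma_*=\min\{\mu/\alpha,1/\alpha^2\}$ divides the parameter space
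of the networked FitzHugh-Nagumo model in two, whatever the diffusion coefficients. For
$\gamma\ge\gamma_*$ the reduced model identifies the stable patterns on every network, and no sustained
motion is possible. For $\gamma<\gamma_*$ the choice of an undirected, unweighted network is enough to
approximate any smooth dynamics on an attracting torus.

The second statement is an existence result. The networks we build are large and contain large cliques,
the prescribed motion is slow, and the tori need not attract all initial conditions. We do not know
whether networks of bounded degree suffice, nor where the exact threshold lies when $\beta\ne0$.

\appendix

\section{Lyapunov functions for the original model}
\label{app:lyap}

We prove Theorem~\ref{thm:above} with functions of Brayton-Moser type~\cite{brayton}. The proof uses only
that $\bL$ is symmetric and negative semi-definite. Regard $p=\dot u$ and
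$q=\dot v/\sqrt\gamma=(\gamma u-\bB v)/\sqrt\gamma$ as functions of $(u,v)$, and let
$H=F(u)-\frac12q\cdot\bB^{-1}q$. Then $\nabla_uH=-p$ and $\nabla_vH=q/\sqrt\gamma$, and
\begin{equation*}
\dot H=-|p|^2+|q|^2\, ,\qquad
\dot p=\big(\mu-3\,\mathrm{diag}(u_i^2)+D_u\bL\big)p-\sqrt\gamma\,q\, ,\qquad
\dot q=\sqrt\gamma\,p-\bB q\, .
\end{equation*}
If $b\ge\mu$, we set $\kappa=(\mu+b)/2$ and obtain
\begin{equation}
V=H+\frac{|p|^2+|q|^2}{2\kappa}\, ,\qquad
\dot V\le-\frac{b-\mu}{b+\mu}\big(|p|^2+|q|^2\big)-\frac{3}{\kappa}\sum_iu_i^2p_i^2\, .
\label{eq:V1}
\end{equation}
If $b^2\ge\gamma$, we use instead
\begin{equation}
V=H+\frac{|q|^2}{\sqrt\gamma}\, ,\qquad
\dot V=-|p-q|^2-\frac{2}{\sqrt\gamma}\,q\cdot(\bB-\sqrt\gamma)q\, .
\label{eq:V2}
\end{equation}

a) Suppose that $V$ is constant along a bounded solution. In case~\eqref{eq:V1} each $u_i^2$ is
constant, so $p=0$, and the equation for $\dot p$ gives $q=0$. In case~\eqref{eq:V2} we have $p=q$ and
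$\bB q=\sqrt\gamma\,q$, so $\dot q=0$, and $q=0$ because $v$ is bounded. LaSalle's principle gives a).

b) Since $\bB^{-1}\le1/b$, we have $V\ge F+|p|^2/(2\kappa)$ in the first case and
$V\ge F+|q|^2/(2\sqrt\gamma)$ in the second. At equilibria $V=F$. Hence a strict local minimum of $F$
is a strict local minimum of $V$.

For the converse, restrict $V$ to the set $q=0$, on which $p=-\nabla F$. In the second case $V=F$ there.
In the first case $V=F+|\nabla F|^2/(2\kappa)$. The Hessian $\bS$ of $F$ satisfies
$\bS>-\mu\ge-\kappa$ everywhere. Thus $u\mapsto u+\nabla F(u)/\kappa$ is a local diffeomorphism fixing
the equilibria, and Taylor's formula gives
\begin{equation*}
F\big(u+\nabla F(u)/\kappa\big)\ge F(u)+\frac{|\nabla F(u)|^2}{2\kappa}\, .
\end{equation*}
So an equilibrium that is a strict local minimum of $V$ is one of $F$.

A polynomial has finitely many critical values, hence a strict local minimum of $F$ is an isolated
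equilibrium. It is therefore asymptotically stable in both models. Conversely, $V$ and $F$ decrease
strictly along the non-constant solutions of the respective models, so an asymptotically stable
equilibrium is a strict local minimum.

c) If $\gamma>\gamma_*$, then $b>\mu$ or $b^2>\gamma$, and the corresponding function satisfies
$\dot V\le-C_0(|p|^2+|q|^2)$ with $C_0>0$. On bounded sets $|\nabla V|\le C_1|(p,q)|$. Let $V_\infty$ be
the limit of $V$ along a non-constant solution. Near its compact limit set, the {\L}ojasiewicz
inequality~\cite{loja} gives $|V-V_\infty|^{1-\vartheta}\le C_2|\nabla V|$ for some
$\vartheta\in(0,1)$. Therefore $-\frac{d}{dt}(V-V_\infty)^\vartheta\ge C_3|(p,q)|$ for large $t$, with
$C_3>0$. The orbit has finite length and converges.

d) Let $\mathcal{J}$ be the {\em FHN} Jacobian at an equilibrium, and let $Q$ be the quadratic part of $V$
there. From $V\ge F$, the negative index of $Q$ is at most that of $\bS$. On the subspace $q=0$, the
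form $2Q$ has matrix $\bS+\bS^2/\kappa$ or $\bS$, in the two cases respectively. Since $\bS>-\kappa$ in
the first case, the two indices are equal.

The bound on $\nabla V$ shows that $\ker\mathcal{J}$ lies in the kernel of $Q$, so $Q$ and $\mathcal{J}$
descend to the quotient by $\ker\mathcal{J}$. By the bound on $\dot V$, the derivative of $Q$ along the
linear flow is negative definite on this quotient. By Lyapunov's inertia theorem, the induced map has no
eigenvalue on the imaginary axis, and its unstable dimension is the negative index of $Q$. Finally,
eliminating $v$ identifies $\ker\mathcal{J}$ with $\ker\bS$. \qed

\section{Phase reduction with probes}
\label{app:phase}

We use two standard results in this and the following Appendices.
\begin{itemize}
\item[(NH)] An attracting torus of a $C^r$ flow or diffeomorphism persists, as a $C^r$-close attracting
torus, under $C^r$-small perturbations. The perturbed torus contains every complete orbit that stays in
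a fixed neighbourhood, and it depends in a $C^r$ way on smooth parameters~\cite{fen71,HPS}.
\item[(SP)] Suppose that the fast subsystem of a smooth slow-fast system has linearly stable equilibria
forming a graph over a compact set of slow variables. For every $r$ and a large enough ratio of time
scales, there is a locally invariant $C^r$ graph that attracts at the fast rate and contains all nearby
invariant sets. This graph and the flow on it converge in $C^r$ to the original graph and the reduced
flow~\cite{fen79}.
\end{itemize}

Let us prove Lemma~\ref{lem:phase}. In the scalar product
$(x,\bar x)_\gamma=u\bar u+v\bar v/\gamma$ the cross terms of the kinetics cancel, so that
\begin{equation}
\big(x-\bar x,\,R(x)-R(\bar x)\big)_\gamma\le\mu(u-\bar u)^2-\alpha(v-\bar v)^2\, .
\label{eq:onesided}
\end{equation}
For $k>\mu/D_u$, Eq.~\eqref{eq:probe} is thus a uniform contraction. It has a unique periodic solution,
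which is exponentially stable and depends smoothly on $I$ by the implicit function theorem. The solution
is odd in $I$ because $R$ is odd, and the expansion follows.

The equation of a probe does not contain $\varepsilon$. The probe acts on node $\nu$ through the term
$\varepsilon mk_\nu\bD(y-x_\nu)/m_\nu$. At $\varepsilon=0$, the periodic orbits of the oscillators and
the periodic responses of the probes form an invariant torus with flow $\dot\theta_j=\omega$, which is
attracting for every $r$. By (NH) it persists, with any prescribed finite smoothness in
$(\theta,\varepsilon)$.

In the coordinates given by the asymptotic phases of the uncoupled oscillators, we have
$\dot\theta_j=\omega+\varepsilon f_j(\theta)+\mathcal{O}(\varepsilon^2)$. The mean of $f_j$ over a common
shift of all phases is the function $X_j$ of Eq.~\eqref{eq:X}. The equation
$\omega\sum_i\partial_{\theta_i}g=X-f$ therefore has a smooth solution $g$, and the change of
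coordinates $\theta\mapsto\theta+\varepsilon g(\theta)$ replaces $f$ by $X$. \qed

\section{An oscillator for every $\gamma<\gamma_*$}
\label{app:osc}

We prove Lemma~\ref{lem:osc}. By Eq.~\eqref{eq:threshold}, $b<\mu$ and $b^2<\gamma$. Let us set
\begin{equation}
a=\sqrt{(\mu-b)/3}\, ,\qquad\mu_0=\mu-1/\alpha=\lred(0)\, .
\label{eq:a}
\end{equation}
If $\mu_0\le a^2$, a single node will do. If $\mu_0>a^2$, we use five nodes. Both cases rely on the
following computation.

\subsection{The transfer function of a probe}
\label{app:transfer}

For any $\omega>0$, let $s=b+\ii\omega$, $\br=(s,\gamma)^T$, $\bl=(s,-1)$, $\bN=\ii\omega-\bJ$, and
\begin{equation*}
\zeta(k)=\bl\,\bD(\bN+k\bD)^{-1}\bD\,\br\, ,\qquad
\Delta(k)=\det(\bN+k\bD)=(\ii\omega-\mu+kD_u)(s+kD_v)+\gamma\, .
\end{equation*}
We have $\bN\br=(\Delta(0),0)^T$ and $\bl\bN=(\Delta(0),0)$. Substituting $k\bD=(\bN+k\bD)-\bN$ twice
gives
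\begin{equation*}
k^2\zeta(k)=k\,\bl\bD\br-\bl\bN\br+\Delta(0)^2\,\frac{s+kD_v}{\Delta(k)}\, .
\end{equation*}
Now $\im\Delta(0)=\omega(b-\mu)\ne0$, and $s+kD_v\ne0$ at the roots of $\Delta$. Hence the poles of
$\zeta$ are exactly the two roots of $\Delta$, counted with multiplicity. Their sum has imaginary part
$-\omega(1/D_u+1/D_v)\ne0$. If a non-zero multiple of $\zeta$ were real on a real interval, its poles
would be symmetric under conjugation and their sum would be real. We conclude that
\begin{equation}
\text{$\zeta$ has a non-real pole, and its values on any real interval span $\mathbb{C}$ over
$\mathbb{R}$.}
\label{eq:span}
\end{equation}

\subsection{The case $\mu_0\le a^2$}

\paragraph*{A stable cycle.}
An isolated node obeys the Li\'enard equation
\begin{equation*}
\ddot u+3(u^2-a^2)\dot u+bu(u^2-\mu_0)=0\, .
\end{equation*}
We use a Dulac function of Cherkas type~\cite{cherkas},
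\begin{equation*}
W=\dot u^2+(u^3-3a^2u)\dot u+b\Big(\frac{u^4}{2}-\mu_0u^2-\frac{a^4}{6}\Big)\, .
\end{equation*}
Differentiation gives
\begin{equation}
\dot W=-3(u^2-a^2)W+\Pi(u)\, ,\qquad
\Pi(u)=\frac b2(u^2-a^2)^2(u^2+a^2)+2b(a^2-\mu_0)u^4\ge0\, .
\label{eq:W}
\end{equation}
The non-empty set $W\ge0$ is thus forward invariant. All equilibria lie on the segment $\dot u=0$,
$u^2\le\max\{\mu_0,0\}$, on which $W<0$. By the Poincar\'e-Bendixson theorem there is a periodic orbit in
$W\ge0$. Since $\Pi$ has finitely many zeros, integrating Eq.~\eqref{eq:W} over a period shows that
$W>0$ on this orbit. Hence
\begin{equation*}
\oint3(u^2-a^2)\,dt=\oint\frac{\Pi}{W}\,dt>0\, ,
\end{equation*}
and the non-trivial Floquet multiplier is smaller than $1$.

\paragraph*{Its first harmonic.}
The cycle surrounds an equilibrium and avoids the above segment, so it surrounds the origin. Its image
under $x\mapsto-x$ is a cycle that surrounds the origin and encloses the same area, so the two coincide.
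Therefore $x(\varphi+\pi)=-x(\varphi)$ and $Z(\varphi+\pi)=-Z(\varphi)$, and $Z$ has zero mean.

Write $Z=(Z_u,Z_v)^T$. The second components of the variational and adjoint equations read
\begin{equation}
\omega v''=\gamma u'-bv'\, ,\qquad\omega Z_v'=Z_u+bZ_v\, .
\label{eq:second}
\end{equation}
The tangent vector $x'$ of a simple closed curve winds once around the origin, and so does $Z$, because
$Z\cdot x'=1$. By Eq.~\eqref{eq:second}, both vectors cross the horizontal axis transversally and always
anticlockwise. Thus $v'$ and $Z_v$ each have exactly two zeros per period, and these are simple.

A function whose only zeros are simple ones at $\varphi_0\pm\varphi_1$ is not orthogonal to
$\cos(\varphi-\varphi_0)-\cos\varphi_1$. If it has zero mean, its first Fourier coefficient is therefore
non-zero. By Eq.~\eqref{eq:second}, $\hat x_1$ and $\hat Z_1^*$ are then non-zero multiples of $\br$ and
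$\bl$. So $\zeta_1$ is a non-zero multiple of $\zeta$, and (P2) follows from~\eqref{eq:span}.

\paragraph*{Property (P1).}
If $D_u=D_v$, then $k\,\Xi(k)\to\langle Z\cdot\bD x'\rangle=D_u\ne0$ as $k\to\infty$.

Suppose that $D_u\ne D_v$. On compact sets of $k$, the inverse matrix in Eq.~\eqref{eq:zeta} is
$\mathcal{O}(1/|h|)$ for large $|h|$, so $\Xi$ is meromorphic on $\mathbb{C}$. Let $k_0$ be a non-real
pole of $\zeta_1$. If it were also a pole of some $\zeta_h$ with $h\ne1$, the eigenvalues of
$\bJ-k_0\bD$ would be $\ii\omega$ and $\ii h\omega$. The trace would be imaginary, which gives
\begin{equation*}
\mu-D_u\re k_0=b+D_v\re k_0=\frac{D_ub+D_v\mu}{D_u+D_v}=:b_0>0\, .
\end{equation*}
Then $\im\det(\bJ-k_0\bD)=b_0(D_u-D_v)\im k_0\ne0$, whereas the determinant should equal $-h\omega^2$.
Hence $k_0$ is a pole of $\Xi$, and $\Xi$ cannot vanish on an interval.

\subsection{The case $\mu_0>a^2$}

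Now an isolated node has the equilibrium $x_*=\sqrt{\mu_0}\,(1,1/\alpha)^T$. Its Jacobian has trace
$3(a^2-\mu_0)<0$ and determinant $2b\mu_0>0$, so $x_*$ is a sink. We construct a supercritical Hopf
bifurcation on a small weighted network.

Recall the criterion~\cite{kuznetsov}. Let the Jacobian $\mathcal{J}$ at an equilibrium have a simple
pair of eigenvalues $\pm\ii\omega$ crossing the imaginary axis transversally, all other eigenvalues being
stable. Let $\mathsf{r}$ and $\mathsf{l}$ be right and left eigenvectors for $\ii\omega$ with
$\mathsf{l}\mathsf{r}=1$. Denote by $\mathcal{B}$ and $\mathcal{C}$ the second and third derivatives of
the vector field. Small exponentially stable cycles are born if $\re c_1<0$, where
\begin{equation}
c_1=\tfrac12\,\mathsf{l}\Big[\mathcal{C}(\mathsf{r},\mathsf{r},\bar{\mathsf{r}})
-2\mathcal{B}\big(\mathsf{r},\mathcal{J}^{-1}\mathcal{B}(\mathsf{r},\bar{\mathsf{r}})\big)
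+\mathcal{B}\big(\bar{\mathsf{r}},(2\ii\omega-\mathcal{J})^{-1}\mathcal{B}(\mathsf{r},\mathsf{r})\big)
\Big]\, .
\label{eq:c1}
\end{equation}

\paragraph*{One dimer.}
A {\em dimer} is a pair of linked nodes of equal mass. Let $-\xi$ be its non-zero Laplacian eigenvalue.
The function $\xi\mapsto\lred(-\xi)$ is concave on $\xi\ge0$, equals $\mu_0>a^2$ at zero, and tends to
$-\infty$. It therefore takes the value $a^2$ at some $\xi>0$, with non-zero derivative. For this $\xi$
the dimer has an equilibrium with $u=(a,-a)$.

Since $\mu-3a^2=b$, the Jacobian splits into a symmetric and an antisymmetric block,
\begin{equation*}
\begin{pmatrix}b&-1\\ \gamma&-b\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}b-D_u\xi&-1\\ \gamma&-b_1\end{pmatrix}\, ,\qquad b_1=b+D_v\xi\, .
\end{equation*}
The second block has negative trace and determinant $2a^2b_1>0$, so it is stable. The first has
eigenvalues $\pm\ii\omega$ with $\omega^2=\gamma-b^2$, and its eigenvectors for $\ii\omega$ are the
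vectors $\br$ and $\bl$ of Section~\ref{app:transfer}. We define
\begin{equation*}
d_0=\frac{\bl\,\mathrm{diag}(1,0)\,\br}{\bl\br}=\frac12-\frac{\ii b}{2\omega}\, ,\qquad
d=\frac{\bl\bD\br}{\bl\br}=D_ud_0+D_v\bar d_0\, .
\end{equation*}
The numbers $d_0$ and $d$ are linearly independent over $\mathbb{R}$.

The $uu$ entry of the resolvent of the antisymmetric block is
$\mathcal{R}(\lambda)=[\lambda-b+D_u\xi+\gamma/(\lambda+b_1)]^{-1}$, and $\mathcal{R}(0)=1/(2a^2)$.
Normalise $\mathsf{r}$ so that its $u$ components equal $1$. Equation~\eqref{eq:c1} gives the coefficient
\begin{equation*}
\ell=d_0\big[-3+36a^2\mathcal{R}(0)+18a^2\mathcal{R}(2\ii\omega)\big]
=d_0\big[15+18a^2\mathcal{R}(2\ii\omega)\big]\, .
\end{equation*}
Because $b_1^2+4\omega^2>b^2+\omega^2=\gamma$, we have
$\im[1/\mathcal{R}(2\ii\omega)]=2\omega[1-\gamma/(b_1^2+4\omega^2)]>0$. Hence $\ell\ne0$. Its real part
may be positive, and we correct this with a second dimer.

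\paragraph*{Two dimers.}
Take two dimers with node masses $1$ and $1/4$, and with parameters $\xi_1,\xi_2$ close to $\xi$. Join
corresponding nodes by links of conductance $g$. Link both nodes of dimer $j$ to a reservoir, for the
moment clamped at $x_*$, with conductance $\kappa_j$ times their mass.

At $g=\kappa_j=0$ and $\xi_j=\xi$, the equilibrium is non-degenerate and $\ii\omega$ is a double
semisimple eigenvalue. The equilibrium continues analytically in the parameters. Let $\delta_j$ be the
first-order change of the mean of $-3u^2$ over dimer $j$. The matrix
$(\partial\delta_j/\partial\xi_i)$ is a non-zero multiple of the identity, so we may use
$(g,\kappa_1,\kappa_2,\delta_1,\delta_2)$ as parameters. To first order, the Jacobian on the continued
eigenspace is $\ii\omega+\mathbf{T}$, with
\begin{equation*}
\mathbf{T}=\begin{pmatrix}d_0\delta_1-d(\kappa_1+g)&dg\\ 4dg&d_0\delta_2-d(\kappa_2+4g)\end{pmatrix}\, .
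\end{equation*}

We choose $\rho\in\mathbb{C}\setminus\{0\}$ such that
\begin{equation}
\re\Big[\ell\,\frac{4+\rho^2|\rho|^2}{4+\rho^2}\Big]<0\qquad\text{and}\qquad
\re\Big[d\Big(\rho+\frac4\rho\Big)\Big]>0\, .
\label{eq:rho}
\end{equation}
This is possible. The first bracket vanishes at $\rho=\ii\sqrt2$ and is a local diffeomorphism there, so
the first inequality holds on a non-empty open set, which is symmetric under $\rho\mapsto-\rho$. The
second bracket is odd, holomorphic and non-constant, so its real part is positive somewhere on that set.

For $g=1$ and any real $\Omega$, the independence of $d_0$ and $d$ gives real numbers
$\kappa_j^0,\delta_j^0$ for which
\begin{equation*}
\mathbf{T}=\ii\Omega+d\begin{pmatrix}-\rho&1\\ 4&-4/\rho\end{pmatrix}\, .
\end{equation*}
Since $\ii$ is not a real multiple of $d_0$, both $\kappa^0_j$ are positive when $|\Omega|$ is large and
$\Omega$ has the appropriate sign. This matrix has the eigenvalue $\ii\Omega$, with right eigenvector
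$(1,\rho)^T$ and normalised left eigenvector $(4,\rho)/(4+\rho^2)$. Its other eigenvalue,
$\ii\Omega-d(\rho+4/\rho)$, has negative real part.

Now take the parameters $\epsilon\,(1,\kappa_1^0,\kappa_2^0,\delta_1^0+\varsigma,\delta_2^0+\varsigma)$
with $\epsilon>0$ small. The Jacobian on the continued eigenspace is
$\ii\omega+\epsilon[\mathbf{T}+\varsigma d_0+\mathcal{O}(\epsilon)]$, and $\re d_0=1/2$. By the implicit
function theorem, a simple pair of eigenvalues crosses the imaginary axis transversally at some
$\varsigma(\epsilon)=\mathcal{O}(\epsilon)$, all other eigenvalues being stable. As $\epsilon\to0$, the
eigenvectors and the two inverse matrices in Eq.~\eqref{eq:c1} converge, and the dimers decouple. Hence
\begin{equation*}
c_1\longrightarrow\frac{4\,\ell+\rho\,\ell\,|\rho|^2\rho}{4+\rho^2}\, ,
\end{equation*}
whose real part is negative by Eq.~\eqref{eq:rho}. For small $\epsilon$ we thus obtain exponentially
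stable cycles.

\paragraph*{Properties (P1) and (P2).}
Take a node of the first dimer as the port. As $\epsilon\to0$, the port components of the critical
eigenvectors converge to non-zero multiples of $\br$ and $\bl$. Let $\zeta^\epsilon$ be defined like
$\zeta$, with these components and the critical frequency. By~\eqref{eq:span}, we can fix
$k_1,k_2>\mu/D_u$ and then a small $\epsilon$ such that $\zeta^\epsilon(k_1)$ and $\zeta^\epsilon(k_2)$
are independent over $\mathbb{R}$.

Let the amplitude of the cycle tend to zero, and rescale its tangent vector and $\nabla\Theta$ to unit
norm. Along a subsequence they converge to non-zero periodic solutions of the linear equation at the
Hopf point and of its adjoint. These solutions are pure first harmonics along the critical
eigenvectors. Up to a positive factor, therefore, $\zeta_1\to z\zeta^\epsilon$ and
$\Xi\to2\re(\ii z\zeta^\epsilon)$ for some complex $z\ne0$. The latter limit is non-zero at $k_1$ or at
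$k_2$. So (P1) and (P2) hold for some small cycle.

Finally, we replace the reservoir by an ordinary node of large mass. As the mass tends to infinity, its
equation tends to $\dot x=R(x)$, for which $x_*$ is a sink. The stable cycle persists, and so do the open
conditions (P1) and (P2). \qed

\section{A stable rotating wave}
\label{app:ring}

We prove Lemma~\ref{lem:ring}, using the classical stability analysis of waves on
rings~\cite{ermentrout}. Since $R$ is odd, the negative of a periodic orbit is again a periodic orbit.
Take $2M$ copies of the oscillator of Lemma~\ref{lem:osc}, indexed by $j$ modulo $2M$, and let copy $j$
run on $(-1)^j$ times the original orbit. Join the ports of consecutive copies by a probe with $m=1$ and
both rates equal to $k/2$, where $k$ is given by (P1).

By Lemma~\ref{lem:phase} and the oddness of the response,
\begin{equation*}
X_j=\Gamma(\theta_{j+1}-\theta_j)+\Gamma(\theta_{j-1}-\theta_j)\, ,\qquad
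\Gamma(\psi)=\frac k2\big\langle Z\cdot\bD(y_\psi-x)\big\rangle\, ,
\end{equation*}
where $y_\psi$ is the response to the input $\frac k2\bD[x-x(\cdot+\psi)]$. This input vanishes at
$\psi=0$, so $\Gamma'(0)=-k^2\,\Xi(k)/4\ne0$. The function $\Gamma'(\psi)+\Gamma'(-\psi)$ has zero mean
and is not identically zero, hence it is positive on an interval. For every large prime $M$, this
interval contains a point $\psi_0=2\pi l_0/M$ with $l_0\not\equiv0$ modulo $M$.

The twisted state $\theta_j=\theta_0+j\psi_0$ is an equilibrium of the averaged equations for the phase
differences. The Jacobian of $X$ is circulant there, and the non-trivial eigenvalues have real parts
\begin{equation*}
-\big[\Gamma'(\psi_0)+\Gamma'(-\psi_0)\big]\Big(1-\cos\frac{\pi h}{M}\Big)<0\, ,\qquad
h=1,\dots,2M-1\, .
\end{equation*}
For small $\varepsilon$, the return map on the torus is therefore a contraction of a fixed ball around
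this state, in a suitable norm. We obtain an exponentially stable periodic orbit, which tends to the
twisted one as $\varepsilon\to0$. By (NH) it is the only periodic orbit in a fixed neighbourhood.

Let $\mathcal{S}$ be the symmetry that shifts the ring by one step and changes the sign of all variables.
On the twisted orbit it acts as the phase shift by $\psi_0$. By uniqueness it preserves the perturbed
orbit, and acts on it as a phase shift close to $\psi_0$. Since $\mathcal{S}^{2M}$ is the identity, this
shift equals $\psi_0$. The waveform and the sensitivity at port $j$ are thus those at port $0$, shifted
by $j\psi_0$ and multiplied by $(-1)^j$. As $M$ is an odd prime, the pairs $((-1)^j,\ jl_0\bmod M)$ run
over all the labels $(\pm,l)$.

It remains to find the limit of the sensitivity. The gradient $\nabla\Theta$ of the asymptotic phase of
the ring is a periodic solution of the adjoint equation. After normalisation, each of its limits as
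$\varepsilon\to0$ is a non-zero periodic solution of the unperturbed adjoint equation. It is thus a
combination of the gradients $\nabla\Theta_j$ of the phases of the $2M$ copies, and the symmetry
$\mathcal{S}$ forces all coefficients to be equal. The product of $\nabla\Theta$ with the tangent vector
of the orbit is $1$, so $\nabla\Theta\to\frac1{2M}\sum_j\nabla\Theta_j$. Convergence of the derivatives
follows from the differential equations. \qed

\section{From phase couplings to a prescribed vector field}
\label{app:hidden}

We prove Theorem~\ref{thm:below}\,b) for a weighted network. For $z\in\mathbb{C}^n$ with
$\sum_j|z_j|<1$, let
\begin{equation*}
f_z(\psi)=1+\sum_jz_je^{\ii\psi_j}\, ,\qquad
\frac{f_z}{|f_z|}=\Big(1+\sum_jz_je^{\ii\psi_j}\Big)^{1/2}
\Big(1+\sum_j\bar z_je^{-\ii\psi_j}\Big)^{-1/2}\, .
\end{equation*}
The closed complex span of the functions $f_z/|f_z|$ in $C^r(\T^n)$ contains all their derivatives with
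respect to $z$ and $\bar z$ at $z=0$. No binomial coefficient with exponent $\pm1/2$ vanishes, so these
derivatives include non-zero multiples of all Fourier monomials. The span is therefore dense. We choose
finitely many such functions $f_1,\dots,f_P$ and complex numbers $A_{jh}$ such that
$\sum_hA_{jh}f_h/|f_h|$ is as close as we wish to $e^{\ii\psi_j}\Phi_j(\psi)$ in $C^r$, for each $j$.

Consider $1+n+P$ phases, written as $\theta_0$, $\theta_0+\psi_j$ and $\theta_0+\chi_h$, and the system
\begin{equation}
\frac{d\theta_0}{d\tau}=0\, ,\qquad
\frac{d\psi_j}{d\tau}=\re\sum_hA_{jh}e^{\ii(\chi_h-\psi_j)}\, ,\qquad
\frac{d\chi_h}{d\tau}=\lambda\im\big(f_h(\psi)e^{-\ii\chi_h}\big)\, .
\label{eq:hidden}
\end{equation}
It has the form~\eqref{eq:KS} for some matrix $C$. The last right-hand side equals
$\lambda|f_h|\sin(\arg f_h-\chi_h)$. By (SP), for large $\lambda$ the system for $(\psi,\chi)$ has an
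attracting torus $\mathcal{T}$, which is a graph $C^r$-close to $\chi_h=\arg f_h(\psi)$. We fix all these
choices so that the field on $\mathcal{T}$ is within $\delta/2$ of $\Phi$.

We now apply Lemma~\ref{lem:coupling} to $C$, and then Lemma~\ref{lem:phase} with $\varepsilon$ small.
On the resulting torus we use $\varphi=\theta_0$ as the independent variable, and set
$\eta=\varepsilon/\omega$ and $\tau=\eta\varphi$, where $\omega$ is the frequency of the rings. The common
constant drops out of the phase differences. Hence $(\psi,\chi)$ obeys Eq.~\eqref{eq:hidden} up to a
perturbation that has period $2\pi\eta$ in $\tau$. This perturbation is as small as we wish in the $C^r$
norm with respect to $(\psi,\chi)$, uniformly in $\tau$.

Choose a multiple $T\in[1,2]$ of $2\pi\eta$. For every $\tau_0$, the evolution map from $\tau_0$ to
$\tau_0+T$ is $C^r$-close to the time-$T$ map of Eq.~\eqref{eq:hidden}. These time-$T$ maps form a compact
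family, so (NH) applies uniformly. It gives an attracting torus $\mathcal{T}(\tau_0)$, which is
$C^r$-close to $\mathcal{T}$ and has period $2\pi\eta$ in $\tau_0$.

The evolution from $\tau_0$ to $\tau_1\in[\tau_0,\tau_0+1]$ conjugates the two corresponding maps and
keeps $\mathcal{T}(\tau_0)$ near $\mathcal{T}$. By uniqueness it carries $\mathcal{T}(\tau_0)$ onto
$\mathcal{T}(\tau_1)$. These tori thus sweep out an invariant torus with coordinates $(\psi,\varphi)$, on
which Eq.~\eqref{eq:universal} holds. It is an attracting torus within the torus of
Lemma~\ref{lem:phase}, where all rates of expansion and contraction are $\mathcal{O}(\varepsilon)$. The
latter torus attracts at a rate of order one, so we have an attracting torus of the full weighted
network. \qed

\section{From weighted to unweighted networks}
\label{app:simple}

\paragraph*{Proof of Lemma~\ref{lem:simple}.}
Equation~\eqref{eq:weighted} is unchanged if all masses and conductances are multiplied by the same
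number. We may thus assume that they are integers with $w_{ij}\le m_im_j$. Let $\mathcal{G}_0$ be a graph
with $m_i$ nodes of type $i$, exactly $w_{ij}$ distinct links between the types $i\ne j$, and no other
links. To form $\mathcal{G}_K$, take $K$ copies of $\mathcal{G}_0$ and join every two nodes of the same
type, within and across the copies. This graph is connected and has no multiple links.

Let $\bL^0$ be the Laplace matrix of $\mathcal{G}_0$, and let $\bar x_i$ be the mean over all nodes of
type $i$. A node $\nu$ of type $i$ in copy $h$ obeys
\begin{equation*}
\dot x_\nu^h=R(x_\nu^h)+\bD\sum_{\nu'}L^0_{\nu\nu'}x_{\nu'}^h+Km_i\bD(\bar x_i-x_\nu^h)\, .
\end{equation*}
By Eq.~\eqref{eq:onesided}, the difference between any two copies decays at a rate of at least
$K\min\{D_u,D_v\}-\mu$. The subspace on which all copies coincide is invariant, and its dimension does
not depend on $K$.

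On this subspace we have a slow-fast system with small parameter $1/K$. The fast variables
$x_\nu-\bar x_i$ relax to zero. Averaging over the nodes of type $i$ shows that the reduced flow of the
means $\bar x_i$ is Eq.~\eqref{eq:weighted}. The lemma follows from (SP). \qed

\paragraph*{Proof of Theorem~\ref{thm:below}\,b).}
Apply Appendix~\ref{app:hidden} with $r+1$ in place of $r$, and extend the coordinates $(\psi,\varphi)$ to
a neighbourhood of the torus. By (NH), the existence of the torus and Eq.~\eqref{eq:universal} survive
any $C^{r+1}$-small change of the vector field. We may therefore make the masses and conductances
rational, and then pass to the manifold of Lemma~\ref{lem:simple} for large $K$. The rate of attraction
to this manifold tends to infinity with $K$, so the torus is an attracting torus of the {\em FHN} model
on $\mathcal{G}_K$. \qed

\paragraph*{Proof of Theorem~\ref{thm:below}\,a).}
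Let $a$ and $\mu_0$ be as in Eq.~\eqref{eq:a}. If $\mu_0\le0$, take a complete graph so large that
$\lred(-N)<0$. Then $F$ is strictly convex, and the origin is asymptotically stable for the {\em rFHN}
model. It is unstable for the {\em FHN} model because $\mathrm{tr}\,\bJ=\mu-b>0$.

If $\mu_0>0$, then $\mu_0/3<a^2$ because $b<1/\alpha$. Choose a rational $\xi>0$ such that
$a_1^2=\lred(-\xi)$ lies strictly between $\mu_0/3$ and $\min\{\mu_0,a^2\}$. The dimer with this $\xi$ has
an equilibrium with $u=(a_1,-a_1)$. There the Hessian of $F$ has the positive eigenvalues $3a_1^2-\mu_0$
and $2a_1^2$. The symmetric block of the {\em FHN} Jacobian, however, has trace $3(a^2-a_1^2)>0$.

To transfer this to $\mathcal{G}_K$, consider the auxiliary {\em FHN} model with the same $c$ and a rate
$\gamma_1>\gamma_*$. It has the same equilibria and the same reduced model. By
Appendix~\ref{app:lyap}, the dimer equilibrium is a hyperbolic sink for it. Lemma~\ref{lem:simple} gives a
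sink on $\mathcal{G}_K$ that converges to the dimer equilibrium as $K\to\infty$. By
Theorem~\ref{thm:above} it is asymptotically stable for the {\em rFHN} model. For the original value of
$\gamma$, the same equilibrium lies on the corresponding slow manifold by (SP). For large $K$ it
therefore has an eigenvalue with positive real part. \qed

\end{document}
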